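# A short proof of the existence of frozen planet orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranzini, Canneori and Terracini proved that the collinear two-electron atom has a frozen planet orbit of every period, for a large class of non-homogeneous potentials. We give a short elementary proof under the same hypotheses. We release both electrons from rest and apply the planar Poincaré–Miranda theorem to a rectangle of initial positions. We also recover their description of the limit of vanishing repulsion.

## 1. Introduction

Two electrons at positions $0<x<y$ are attracted by a nucleus fixed at the origin and repel each other:

$$
\ddot x=f'(x)+g'(y-x),\qquad \ddot y=f'(y)-g'(y-x). \tag{1}
$$

Helium is the case $f(s)=2/s$, $g(s)=1/s$. As in [1], we assume that $f,g\in C^2(0,\infty)$ satisfy the following.

- **(H1)** $f,f',g,g'\to0$ as $s\to\infty$.
- **(H2)** $f',g'\le0$ and $f'',g''\ge0$.
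- **(H3)** There is $\alpha\in(0,2)$ such that $sf'(s)+\alpha f(s)\ge0$ and $sg'(s)+\alpha g(s)\le0$ for all $s>0$.
- **(H4)** There is $\bar s>0$ such that $0<g(\bar s)<f(\bar s)$.

The main theorem of [1] is the following. (Result numbers refer to the arXiv version.)

**Theorem 1** ([1, Theorem 1.1]). *Assume (H1)–(H4) and let $T>0$. Then (1) has a classical solution on $[0,T)$ with $0<x<y$, such that $x$ extends continuously to $[0,T]$, $y$ extends to a $C^2$ function on $[0,T]$, and*

$$
\dot x(0)=\dot y(0)=0,\qquad x(T)=0<y(T),\qquad \dot y(T)=0 .
$$

Even reflection in $t=0$ and $t=T$ gives a generalized $2T$-periodic solution. Its only singularity in each period is one bounce of the inner electron on the nucleus. It is called a *frozen planet orbit of period $2T$*.

### Previous results

For helium, these orbits were found numerically; see Wintgen, Richter and Tanner [5]. Cieliebak, Frauenfelder and Volkov [3] proved their existence using a nonlocal Levi-Civita regularization and a deformation to a model with mean interaction. Zhao [6] gave a much simpler proof for helium by shooting. In that model the period can be adjusted afterwards by scaling, which is not possible for general $f,g$.

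Theorem 1 was proved in [1] by a variational method. One smooths $f$, adds a strong-force term to $g$, and studies an auxiliary Kepler minimization problem. One then verifies a mountain pass geometry and the Palais–Smale condition, and applies an adapted mountain pass lemma. Finally, both approximations are removed by means of a priori estimates. The sequel [2] treats $n$ electrons under related hypotheses, using a modified Lusternik–Schnirelmann theory. I know of no earlier non-variational proof of Theorem 1.

### What is new

The contribution is the proof in Section 2. It uses only basic ODE theory and the following classical result [4].

**Poincaré–Miranda theorem.** *Let $\phi,\psi$ be continuous real functions of $(a,d)\in[a_0,a_1]\times[d_0,d_1]$. Suppose that*

$$
\phi(a_0,\cdot)\le0\le\phi(a_1,\cdot),\qquad \psi(\cdot,d_0)\le0\le\psi(\cdot,d_1).
$$

*Then $\phi$ and $\psi$ have a common zero.*

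(This is Brouwer's theorem applied to $p\mapsto\pi\big(p-(\phi,\psi)(p)\big)$, where $\pi$ is the nearest-point projection onto the rectangle.)

The proof needs no function spaces, no modified potentials and no regularization of the collision. Three observations make it short.

1. Shooting in both initial positions prescribes the period without scaling.
2. Concavity makes the shooting map continuous up to the collision, whatever the singularity of $f$.
3. The virial inequality shows that at nonnegative energy the outer electron never moves inward. Hence no analysis near triple collision is needed.

Shooting was first applied to frozen planet orbits in [6]. The concavity of $x$ and the convexity of $y-x$ were observed for approximate solutions in [1, Lemma 3.1]. The virial inequality is the classical Lagrange–Jacobi computation, and [1] uses its integrated form for a priori bounds. Everything we need is proved below.

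Section 3 is not part of the proof of Theorem 1. It shows that our orbits also have finite action, negative energy and the limiting behaviour found in [1]. We make no claim about uniqueness or a minimax characterization.

## 2. Proof of Theorem 1

Put $F=-f'$, $G=-g'$ and $r=y-x$. By (H1) and (H2), the functions $f,g,F,G$ are nonnegative and nonincreasing. System (1) reads

$$
\ddot x=-F(x)-G(r),\qquad \ddot y=-F(y)+G(r).
$$

We need two facts about the potentials.

**(a)** $g(s)\to\infty$ as $s\to0$.

**(b)** For each $M>0$ there are arbitrarily large $s$ with $G(s)<F(s+M)$. In particular $F>0$ everywhere, and hence $f>0$.

Indeed, (H3) says that $s^\alpha f$ is nondecreasing and $s^\alpha g$ is nonincreasing. Their values $A$ and $B$ at $\bar s$ satisfy $A>B>0$ by (H4). So $g(s)\ge Bs^{-\alpha}$ for $s\le\bar s$, which gives (a). For large $s$,

$$
f(s+M)-g(s)\ge A(s+M)^{-\alpha}-Bs^{-\alpha}>0 .
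$$

The left side tends to $0$, so its derivative $G(s)-F(s+M)$ is negative at arbitrarily large $s$. This gives (b).

### Step 1. Released from rest, the inner electron hits the nucleus

For $a,d>0$, consider the solution with

$$
x(0)=a,\qquad y(0)=a+d,\qquad \dot x(0)=\dot y(0)=0 .
$$

Let $[0,\tau)$ be its maximal forward interval of existence in the region $0<x<y$. Since $\ddot x<0$, we have $x\le a$ and hence $\ddot x\le-F(a)$. Therefore

$$
\tau\le\sqrt{2a/F(a)} . \tag{2}
$$

Also $\ddot r=F(x)-F(y)+2G(r)\ge0$, so $r$ is nondecreasing. Consequently

$$
y>r\ge d,\qquad |\ddot y|\le F(d)+G(d). \tag{3}
$$

Thus $y$, $\dot y$ and the decreasing function $x$ have finite limits at $\tau$, with $y(\tau)\ge r(\tau)\ge d$. If $x(\tau)$ were positive, then $\ddot x$ would be bounded and the solution would continue past $\tau$. So $x(\tau)=0$. The equation for $y$ shows that $y\in C^2[0,\tau]$.

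Put $v=\dot y(\tau)$. It remains to find $(a,d)$ with $\tau=T$ and $v=0$.

### Step 2. The functions $\tau$ and $v$ are continuous in $(a,d)$

For $0<\varepsilon<1$, let $\tau_\varepsilon\in(0,\tau)$ be the unique time at which $x=\varepsilon a$. Since $\dot x(\tau_\varepsilon)<0$ and the flow is $C^1$, the implicit function theorem shows that $\tau_\varepsilon$ and $\dot y(\tau_\varepsilon)$ are continuous in $(a,d)$.

By concavity, $x(t)\ge a(1-t/\tau)$. Taking $t=\tau_\varepsilon$, and then using (3), we get

$$
0\le\tau-\tau_\varepsilon\le\varepsilon\tau,\qquad |v-\dot y(\tau_\varepsilon)|\le\varepsilon\tau\,\big(F(d)+G(d)\big).
$$

By (2), both bounds tend to $0$ as $\varepsilon\to0$, locally uniformly in $(a,d)$. So $\tau$ and $v$ are continuous.

### Step 3. The sign of $v$

The energy

$$
E=\tfrac12(\dot x^2+\dot y^2)-f(x)-f(y)+g(r)=g(d)-f(a)-f(a+d)
$$

is conserved on $[0,\tau)$.

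**(i) If $E\ge0$, then $v\ge0$.** For any value of $E$, (1) and (H3) give the virial inequality

$$
\begin{aligned}
\frac{d}{dt}(x\dot x+y\dot y)&=\dot x^2+\dot y^2+xf'(x)+yf'(y)-rg'(r)\\
&\ge\Big(1-\frac\alpha2\Big)(\dot x^2+\dot y^2)+\alpha E .
\end{aligned} \tag{4}
$$

If $E\ge0$, it follows that $x\dot x+y\dot y\ge0$ on $[0,\tau)$. Since $\dot x\le0$, this forces $\dot y\ge0$.

**(ii) If $G(d)<F(a+d)$, then $v<0$.** Whenever $y\le a+d$, we have $\ddot y\le G(d)-F(a+d)<0$, because $r\ge d$. In particular $\dot y<0$ for small $t>0$. If $\dot y$ had a first zero $t_*\in(0,\tau]$, then $y\le a+d$ on $[0,t_*]$. So $\ddot y<0$ there and $\dot y(t_*)<0$, a contradiction.

### Step 4. The rectangle

Choose positive numbers $a_0,a_1,d_0,d_1$, in this order, so that $d_1>d_0$ and

$$
2a_0<T^2F(a_0),\qquad a_1=a_0+T\sqrt{8f(a_0)},
$$

$$
g(d_0)=2f(a_0),\qquad G(d_1)<F(a_1+d_1).
$$

Any small $a_0$ will do, since $F$ is positive and nonincreasing. The number $d_0$ exists by (a) and (H1), and $d_1$ exists by (b). We check the four sides of $[a_0,a_1]\times[d_0,d_1]$.

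- **If $a=a_0$,** then $\tau<T$ by (2).
- **If $a=a_1$,** note that $E\le g(d_0)=2f(a_0)$. While $x\ge a_0$, we therefore have $\frac12\dot x^2\le E+f(x)+f(y)\le4f(a_0)$. So $x$ needs time at least $T$ to fall from $a_1$ to $a_0$, and $\tau>T$.
- **If $d=d_0$,** then $E=2f(a_0)-f(a)-f(a+d_0)\ge0$, so $v\ge0$ by (i).
- **If $d=d_1$,** then $G(d_1)<F(a_1+d_1)\le F(a+d_1)$, so $v<0$ by (ii).

The Poincaré–Miranda theorem, with $\phi=\tau-T$ and $\psi=-v$, gives a point where $\tau=T$ and $v=0$. This proves Theorem 1. ∎

**Remark (helium).** For $f=2/s$ and $g=1/s$, Step 4 can be replaced by the intermediate value theorem. Fix $a=1$. At $d=1/4$ we have $E=2/5>0$, and at $d=3$ we have $G(3)=1/9<1/8=F(4)$. So $v=0$ for some $d\in[1/4,3]$. The rescaled solutions $\lambda\,(x,y)(\lambda^{-3/2}t)$ then give every period.

## 3. Further properties of the orbits

**Proposition 2.** *Every frozen planet orbit of period $2T$ has energy $E<0$ and satisfies*

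$$
\int_0^T(\dot x^2+\dot y^2)\,dt\le\frac{2\alpha T}{2-\alpha}\,|E| . \tag{5}
$$

*In particular it lies in $H^1$ and has finite action. Moreover, $y$ is nondecreasing on $[0,T]$.*

*Proof.* Integrating (4) and using $x\dot x\le0$ gives

$$
\Big(1-\frac\alpha2\Big)\int_0^t(\dot x^2+\dot y^2)+\alpha Et\le y(t)\dot y(t).
$$

The right side tends to $0$ as $t\to T$. This yields $E<0$ and (5). The Lagrangian $\frac12(\dot x^2+\dot y^2)+f(x)+f(y)-g(r)$ equals $\dot x^2+\dot y^2-E$, so the action is finite.

The function $w=\dot y$ vanishes at $0$ and $T$. It satisfies $\ddot w=f''(y)w-g''(r)\dot r$, with $\dot r\ge0$. On a component of $\{w<0\}$, it would be concave and would vanish at both endpoints, which is impossible. So $w\ge0$. ∎

For Coulomb potentials, the rescaling in the Remark divides the energy by $\lambda$. Hence every negative energy occurs, which is [1, Corollary 3.5].

We turn to the second theorem of [1]. For $0<\mu\le1$, the pair $(f,\mu g)$ satisfies (H1)–(H4). In Step 4, the numbers $a_0,a_1$ do not depend on $\mu$, and $d_0$ decreases as $\mu$ decreases. So the $d_1$ chosen for $\mu=1$ works for every $\mu$. The orbits we constructed therefore satisfy $y_\mu(0)\le a_1+d_1$, and the next theorem applies to them.

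**Theorem 3** (compare [1, Theorems 1.3 and 4.1]). *For $0<\mu\le1$, let $(x_\mu,y_\mu)$ be a frozen planet orbit of period $2T$ for $(f,\mu g)$. Suppose that $y_\mu(0)\le R$, with $R$ independent of $\mu$. Then, as $\mu\to0$,*

$$
x_\mu(t)\to z(T+t),\qquad y_\mu(t)\to z(T-t),
$$

*uniformly on $[0,T]$ and in $C^2$ on compact subsets of $(0,T)$. Here $z\in C[0,2T]$ is the unique solution of the brake orbit problem*

$$
z>0\ \text{ and }\ \ddot z=f'(z)\ \text{ on }[0,2T),\qquad \dot z(0)=0,\qquad z(2T)=0 . \tag{6}
$$

*Moreover, $y_\mu-x_\mu\ge c\mu^{1/\alpha}$ for some $c>0$ independent of $\mu$.*

In the limit, the electrons thus collide at $t=0$ and separate with opposite nonzero velocities $\pm\dot z(T)$.

*Proof.* Write $r_\mu=y_\mu-x_\mu$ and $d_\mu=r_\mu(0)=\min r_\mu$, and let $E_\mu$ be the energy.

*Bounds.* Since $s/F(s)$ is increasing, (2) and the choice of $a_0$ give $x_\mu(0)>a_0$. By concavity and Proposition 2,

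$$
x_\mu(t)\ge a_0(1-t/T),\qquad y_\mu\ge a_0,\qquad \mu g(d_\mu)-2f(a_0)\le E_\mu<0 .
$$

In particular $\mu g(d_\mu)<2f(a_0)$. As $g(s)\ge Bs^{-\alpha}$ for $s\le\bar s$, this gives $d_\mu\ge c\mu^{1/\alpha}$.

Also $|E_\mu|\le2f(a_0)$, so by (5) the family is bounded in $H^1$. Hence every sequence $\mu\to0$ has a subsequence along which $(x_\mu,y_\mu)$ converges uniformly to some $(x,y)$.

*The electrons meet at $t=0$.* Since $y_\mu$ starts from rest and is nondecreasing, $\ddot y_\mu(0)\ge0$. Hence $\mu G(d_\mu)\ge F(R)>0$, which forces $d_\mu\to0$. So $x(0)=y(0)\ge a_0$.

*The repulsion disappears for $t>0$.* Since $\ddot r_\mu\ge2\mu G(r_\mu)$ and $r_\mu$ is nondecreasing, we have $r_\mu(t)\ge t^2\mu G(r_\mu(t))$. Let $\eta>0$. Separating the cases $r_\mu(t)\le\eta$ and $r_\mu(t)>\eta$ gives

$$
\mu G(r_\mu(t))\le\max\{\eta/t^2,\ \mu G(\eta)\}.
$$

As $\eta$ is arbitrary, $\mu G(r_\mu)\to0$ locally uniformly on $(0,T]$.

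*The limit.* By the equations of motion, $x_\mu\to x$ in $C^2_{\rm loc}(0,T)$ and $y_\mu\to y$ in $C^2_{\rm loc}(0,T]$. Both limits solve $\ddot u=f'(u)$, and $\dot y(T)=0=x(T)$. Both are positive at $t=0$, so they are $C^2$ up to $t=0$.

As in [1], we use that the repulsion cancels in the sum:

$$
\ddot x_\mu+\ddot y_\mu=f'(x_\mu)+f'(y_\mu).
$$

So $x_\mu+y_\mu$ converges in $C^2_{\rm loc}[0,T)$, and $\dot x(0)+\dot y(0)=0$. The formulas $z(T-t)=y(t)$ and $z(T+t)=x(t)$ therefore define a function that is $C^1$ across $T$ and solves (6).

*Uniqueness.* Two solutions of (6) with the same initial value coincide. Suppose that $z,\tilde z$ are solutions with $z(0)>\tilde z(0)$. Then $z-\tilde z$ has zero initial derivative and is convex as long as it is positive. So it never decreases, contradicting $z(2T)=\tilde z(2T)$. Thus the limit does not depend on the subsequence, and the whole family converges. ∎
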